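\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title[Hodge type and singular scheme]{Hodge type of exotic cohomology
and length of the singular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esnault and Wan bounded from below the Hodge type of the exotic
cohomology of a complete intersection, in terms of the degrees of its
equations. We raise their bound by an amount which depends on the
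length of the singular scheme. For isolated hypersurface
singularities, the new bound is optimal for hypersurfaces. In large
dimension it is also optimal for complete intersections of codimension
two, and for those with equations of equal degree.\\
\ \\
{\bf Type de Hodge de la cohomologie exotique et longueur du sch\'ema
singulier.}\\ \ \\
{\bf R\'esum\'e}: Nous am\'eliorons la minoration d'Esnault et Wan pour
le type de Hodge de la cohomologie exotique d'une intersection
compl\`ete, en tenant compte de la longueur du sch\'ema singulier.
\end{abstract}
\maketitle

{\bf Version fran\c{c}aise abr\'eg\'ee}. Consid\'erons une intersection
compl\`ete de dimension $N-1$ et de degr\'es
$d_1=\ldots=d_{r-1}\ge d_r=d\ge 3$, dont les singularit\'es sont des
singularit\'es isol\'ees d'hypersurfaces. Supposons $N$ assez grand si
$r\ge 2$. Si le nombre de Tjurina total est au plus
$d_1\cdots d_{r-1}(d-1)^t$, alors le type de Hodge de la cohomologie
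exotique est au moins $(N+(N-t)(d-2))/d$, et cette borne est optimale.
Celle de \cite{EW} ne d\'epasse pas $\lceil N/d\rceil$. La preuve
utilise la m\'ethode de \cite{E} et la conjecture d'Eisenbud, Green et
Harris, d\'emontr\'ee dans \cite{OA}.

\section{Introduction}

We work over $\C$. Consider a reduced complete intersection
$X\subset\P^n$ of dimension $m=n-r\ge 1$, with equations
$f_1,\ldots,f_r$ of degrees $d_1\ge\ldots\ge d_r$. Its exotic
cohomology consists of the mixed Hodge structures
\begin{equation*}
E^i(X)=H^{m+i}(X)/H^{m+i}(\P^n)\simeq H_c^{n+1-r+i}(\P^n\setminus X),
\qquad 1\le i\le m.
\end{equation*}
They are zero if $X$ is smooth. The Hodge type $HT(E)$ of a mixed Hodge
structure $E$ is the supremum of the integers $\mu$ with $F^\mu E=E$.
In particular $HT(0)=\infty$.

Esnault and Wan (\cite{EW}, Theorems 1.1 and 2.3) proved that
\begin{equation}\label{ew}
HT(E^i(X))\ge i+\max\Big\{0,\Big\lfloor
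\frac{n-i-d_2-\ldots-d_r}{d_1}\Big\rfloor\Big\}.
\end{equation}
This has since been carried over to Frobenius eigenvalues and to
varieties which are not complete intersections (\cite{EK}, \cite{EW2},
\cite{WZ}). For a complete intersection, none of these papers goes
beyond \eqref{ew}. Indeed, iterated cones over smooth complete
intersections show that a better bound has to involve more than $n$,
$i$ and the degrees.

It is also known that exotic cohomology requires many singularities. A
nodal hypersurface of degree $d$ in $\P^4$ with $E^1\neq 0$ has at least
$(d-1)^2$ nodes, by Cheltsov \cite{Ch}. Kloosterman \cite{Kl} showed
that the conjecture of Eisenbud, Green and Harris \cite{EGH} implies the
bound $(d-1)^{n/2}$ for nodal hypersurfaces in $\P^n$. Nodal complete
intersection threefolds are studied in \cite{CR} and \cite{Kl2}. For
hypersurfaces with arbitrary isolated singularities, Lindner \cite{Li}
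gave a lower bound for the Tjurina number which is linear in $d$. These
results tell when the exotic cohomology vanishes.

Our aim is to determine how the size of the singular scheme constrains
the Hodge type when it does not vanish. The singular scheme is defined
in $X$ by the $r\times r$ minors of the Jacobian matrix. If the
singularities are isolated hypersurface singularities, that is, have
embedding dimension $\dim X+1$, its length is the total Tjurina number.

\begin{thm}\label{mainthm}
Let $X\subset\P^n$ be a complete intersection of multi-degree
$$d_1=\ldots=d_{r-1}\ge d_r=d\ge 3.$$
Let $1\le i\le m$ and $N=m+2-i$. If $r\ge 2$, assume $N\ge d_1^{11r}$.
Suppose that the section $Y$ of $X$ by a general linear space of
codimension $i-1$ has at worst isolated hypersurface singularities, with
total Tjurina number
$$\tau\le d_1\cdots d_{r-1}(d-1)^t$$
for a real number $t$. Then
\begin{equation}\label{main}
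HT(H_c^{n+1-r+i}(\P^n\setminus X))\ge
i-1+\Big\lceil\frac{N+(N-t)(d-2)}{d}\Big\rceil .
\end{equation}
For every integer $t$ with $N/2\le t\le N$ and $2t\neq N+1$, there is
such an $X$ for which equality holds.
\end{thm}

The right hand side of \eqref{ew} is at most $i-1+\lceil N/d\rceil$.
Thus \eqref{main} contains \eqref{ew} as soon as $t\le N$, and each
further factor $d-1$ removed from $\tau$ raises the fraction by
$(d-2)/d$. For a hypersurface, $t=N$ is always allowed by B\'ezout's
theorem, and gives back \eqref{ew}. At the other end, $t=N/2$ gives
$HT(E^1(Y))\ge N/2$, which is the largest possible finite value. For
$t<N/2$, and for $2t=N+1$ with $N$ odd, the bound forces
$E^i(X)=0$.

The equalities between the degrees are no condition if $r\le 2$. Some
lower bound on $N$ is necessary when $r\ge 2$, see Remark
\ref{rmklast}; we have not tried to optimize it. For equal degrees,
Theorem \ref{thmgen} gives a slightly weaker bound, valid in every
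dimension and for all isolated singularities. Remark \ref{rmklast} gives
a cruder one for general multi-degrees. We obtain nothing new on
$E^i(X)$ when $i$ is at most the dimension of the singular locus.

The method of \cite{E} and \cite{EW} first shows that certain
polynomials fail to span the functions on the singular scheme. For
hypersurfaces, links of this kind go back to Dimca \cite{Di}. We then
apply the Eisenbud-Green-Harris conjecture, recently proved in the
preprint \cite{OA}, on which all our lower bounds depend. For $r=1$ this
second step is the one taken in \cite{Kl}. For $r\ge 2$ the polynomials
also involve the coefficients $y_j$ of the relation $\sum y_jdf_j=0$
which holds on the singular scheme, and the conjecture does not apply
directly. We show that either the $y_j$ may be taken constant, or the
singular scheme is larger than needed by a factor of order $\sqrt n$.
For the second case we extract roots of the $y_j$.

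\section{The proof of the Theorem}

A general hyperplane $H$ is transversal to a Whitney stratification of
$X$, so $H^k_{X\cap H}(X)\simeq H^{k-2}(X\cap H)(-1)$. Since
$X\setminus H$ is affine of dimension $m$, this group maps onto $H^k(X)$
for $k>m$. The map is a morphism of mixed Hodge structures, compatible
with the powers of the hyperplane class. So $E^i(X)$ is a quotient of
$E^{i-1}(X\cap H)(-1)$ for $i\ge 2$, and
\begin{equation}\label{gysin}
HT(E^i(X))\ge i-1+HT(E^1(Y)).
\end{equation}

We may thus assume that $i=1$, that $X$ has isolated singularities, and
that $E^1(X)\neq 0$. Set
$$N=m+1,\quad p=HT(E^1(X)),\quad q=m-p,\quad
\sigma=qd_r+d_1+\ldots+d_r-n.$$
The weights of $H^{m+1}(X)$ are at most $N$. Hence $2p\le N$ and
$q\ge 0$.

Let $\Sigma$ be the singular scheme, $A=H^0(\Sigma,\sO_\Sigma)$ and
$\tau=\dim A$. Choose coordinates $x_0,\ldots,x_n$ such that
$X\cap\{x_0=0\}$ is smooth. We view forms in $x$ as elements of $A$ by
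setting $x_0=1$. Define the algebra, graded by the degree in $y$,
$$M=\bigoplus_{k\ge0} M_k=A[y_1,\ldots,y_r]\Big/\Big(\sum_j
y_j\partial_\nu f_j,\ 0\le\nu\le n\Big).$$
The following proposition holds for any multi-degree.

\begin{prop}\label{prop}
The elements $y^\beta\phi$, where $|\beta|=q$ and $\phi$ is a form of
degree $\sum_j(\beta_j+1)d_j-n-1$, do not span $M_q$.
\end{prop}

\begin{proof}
Suppose they do. Since $M_{k+1}=\sum y_jM_k$, the same then holds with
any $k\ge q$ in place of $q$. Let $\sN=\bigoplus\sO_X(d_j)$ be the normal
bundle and $\sT$ the cokernel of $T_{\P^n}|_X\to\sN$. With the convention
$\Sym^0\sT=\sO_\Sigma$, we have $M_k=H^0(\Sym^k\sT)$. Therefore
\begin{equation}\label{ev}
H^0(X,\Sym^k\sN\otimes\omega_X)\to H^0(X,\Sym^k\sT\otimes\omega_X)
\quad\text{is onto for } k\ge q.
\end{equation}

Write $\sI$ for the ideal sheaf of $X$ and $\Omega^j=\Omega^j_{\P^n}$. As
in \cite{E}, consider the quotient of the de Rham complex
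$$K=(\sO/\sI^{p+1}\to\Omega^1/\sI^p\Omega^1\to\ldots\to
\Omega^p/\sI\Omega^p).$$
It maps to the truncated de Rham complex $\Omega^{\le p}$ of a smooth
proper hypercovering of $X$. By \cite{De}, the projection
$H^{m+1}(X)\to H^{m+1}(X)/F^{p+1}$ therefore factors through
$\H^{m+1}(K)$. The complex $K$ has a filtration with graded pieces
$L_j[-j]$, $0\le j\le p$, where
$$L_j=(\Sym^j\sN^\vee\to\Sym^{j-1}\sN^\vee\otimes\Omega^1|_X\to\ldots\to
\Omega^j|_X)$$
is placed in degrees $-j,\ldots,0$. So
\begin{equation}\label{sum}
\dim H^{m+1}(X)/F^{p+1}\le\sum_{j=0}^p\dim\H^{m+1-j}(X,L_j).
\end{equation}

Fix $j\le p$ and put $k=m-j\ge q$. The pairing
$$\Omega^j|_X\otimes\Omega^k|_X\to\omega_X,\qquad
\alpha\otimes\alpha'\mapsto\alpha\wedge\alpha'\wedge df_1\wedge\ldots
\wedge df_r$$
defines a morphism of complexes $L_j\to L_k^\vee\otimes\omega_X$. Off
$\Sigma$, both complexes are resolutions of $\Omega_X^j$ and the morphism
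is a quasi-isomorphism. Its cone $Q$ thus has cohomology sheaves with
finite support. The last term of $Q$ is $\Sym^k\sN\otimes\omega_X$ in
degree $k$, or maps onto $\omega_X|_\Sigma$ if $k=0$, and in all cases
${\mathcal H}^k(Q)=\Sym^k\sT\otimes\omega_X$. By \eqref{ev}, the map
$\H^k(L_k^\vee\otimes\omega_X)\to\H^k(Q)$ is onto. With Serre duality we
obtain
$$\H^{m+1-j}(L_j)\hookrightarrow\H^{k+1}(L_k^\vee\otimes\omega_X)
=\H^{m-k-1}(L_k)^\vee.$$

Now resolve $\sO_X$ by the Koszul complex of $f_1,\ldots,f_r$. The groups
which contribute to $\H^{m-k-1}(L_k)$ are of the form
$$H^{m-k-1+a+a'}(\P^n,\Omega^{k-a}(-c)),\qquad 0\le a\le k,\quad
0\le a'\le r,$$
with $c>0$ unless $a=a'=0$. The cohomological degree is less than $n$.
By Bott's formula, only the group $H^{m-k-1}(\P^n,\Omega^k)$ can be
non-zero. It has dimension $1$ if $2j=m+1$, and vanishes otherwise.

The right hand side of \eqref{sum} is thus at most $1$ if $2p=m+1$, and
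is $0$ otherwise. This is the dimension of the image of $H^{m+1}(\P^n)$
in $H^{m+1}(X)/F^{p+1}$. So $E^1(X)=F^{p+1}E^1(X)$, contrary to the
definition of $p$.
\end{proof}

We quote the Eisenbud-Green-Harris conjecture in the following form.

\begin{thm}[\cite{OA}]\label{egh}
Let $J\subset R=\C[z_1,\ldots,z_c]$ be a homogeneous ideal containing a
regular sequence of forms of degrees $2\le e_1\le\ldots\le e_c$. Then $J$
has the same Hilbert function as a monomial ideal containing
$z_1^{e_1},\ldots,z_c^{e_c}$.
\end{thm}

If $(R/J)_l\neq 0$, some monomial $z^\alpha$ of degree $l$ lies outside
this monomial ideal, and so do all its divisors. Thus there are integers
$0\le\alpha_\nu<e_\nu$ with sum $l$ such that
\begin{equation}\label{div}
\dim(R/J)_k\ge h_k,\quad\text{where}\quad
\sum_k h_kT^k=\prod_\nu(1+T+\ldots+T^{\alpha_\nu}).
\end{equation}
To estimate $\sum h_k=\prod(\alpha_\nu+1)$ we use that, for $b\ge2$, the
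concavity of the logarithm gives
\begin{equation}\label{conc}
\alpha+1\ge b^{\alpha/(b-1)}\quad\text{for } 0\le\alpha\le b-1,
\end{equation}
and that $b^{1/(b-1)}$ decreases with $b$.

The next lemma makes Theorem \ref{egh} available for bigraded algebras.
Let $B$ be a quotient of a polynomial ring $\C[x,y]$ in two sets of
variables, bigraded by the degrees in $x$ and in $y$. For $b\ge 2$, set
$$B'=B\otimes_{\C[y]}\C[\eta],\qquad y_j=\eta_j^b,$$
bigraded by the degrees in $x$ and in $\eta$. It is a free $B$-module on
the monomials $\eta^\beta$ with all $\beta_j<b$.

\begin{lem}\label{lem}
Suppose that the relations of $B$ of bidegree $(b,1)$ have a common zero
set $Z$ of dimension $<w$ in the product of the two projective spaces,
and that the relations of bidegree $(b+1,0)$ have no common zero on $Z$.
If $B'_{l,l+s}\neq0$ for some $l\ge1$ and $s\ge 0$, then there are
integers $h_0,\ldots,h_l$ with $\dim B'_{k,k+j}\ge h_k$ for all
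$0\le j\le s$, such that
$$\sum_k h_k\ge b^{(l-w)/(b-1)},\qquad
\max_k h_k\ge\frac{1}{4\sqrt{bl}}\sum_k h_k.$$
\end{lem}

\begin{proof}
Let the polynomial ring $R=\C[z_{\nu j}]$ act on $B'$ by
$z_{\nu j}=x_\nu\eta_j$. Some monomial of bidegree $(l,l+s)$ is non-zero
in $B'$. So there is a monomial $\mu$ of degree $s$ in $\eta$ whose
annihilator $J\subset R$ satisfies $(R/J)_l\neq 0$. If $\mu'$ is a
divisor of $\mu$ of degree $j$, the subspace $R_k\mu'$ of $B'_{k,k+j}$
maps onto $R_k\mu\simeq(R/J)_k$. Hence $\dim B'_{k,k+j}\ge\dim(R/J)_k$.

The ideal $J$ contains the $2\times2$ minors of $(z_{\nu j})$. The
relations of bidegree $(b,1)$ have bidegree $(b,b)$ in $(x,\eta)$, and so
give elements of $J_b$. The projective zero set of $J_b$ therefore lies
in the preimage of $Z$ under the finite map $y_j=\eta_j^b$, and has
dimension $<w$. Multiplying the relations of bidegree $(b+1,0)$ by the
$\eta_j^{b+1}$, we see that $J_{b+1}$ has no zero. So $J$ contains a
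regular sequence of maximal length, of which at most $w$ members have
degree $b+1$ and the others have degree $b$.

Take $\alpha_\nu$ and $h_k$ as in \eqref{div}. At most $w$ of the
$\alpha_\nu$ equal $b$, and for these
$\alpha_\nu+1\ge b^{(\alpha_\nu-1)/(b-1)}$. Together with \eqref{conc}
this gives the first inequality. The degree of a uniformly chosen divisor
of $z^\alpha$ has variance $\sum\alpha_\nu(\alpha_\nu+2)/12\le bl/4$. By
Chebyshev's inequality, it lies within $\sqrt{bl}$ of its mean with
probability at least $3/4$. That interval contains at most $3\sqrt{bl}$
integers, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of the inequality \eqref{main}]
Put $e=d-1$, $b=d_1-1$, $\delta=b-e$, and for $u>1$
$$\theta(u)=\frac{(N-p)u-p}{u-1}=p+(N-2p)\frac{u}{u-1}.$$
We shall prove
\begin{equation}\label{goal}
\tau\ge d_1^{\,r-1}e^{\theta(e)}.
\end{equation}
This implies $t\ge\theta(e)$, that is $pd\ge N+(N-t)(d-2)$, which is
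\eqref{main}. Note that
\begin{equation}\label{sig}
\sigma=(r-1)b+(e-1)\theta(e)\ge 1.
\end{equation}

The Jacobian matrix has rank $r-1$ at each singular point. So $\sT$ is an
invertible $\sO_\Sigma$-module. After adding a general multiple of
$x_0^\delta f_r$ to each $f_j$ with $j<r$, we may assume that $y_r$
generates it. Then $df_1,\ldots,df_{r-1}$ are independent at every point
of $X$. Setting $y_r=1$ identifies each $M_k$ with $A$. The
$y_1,\ldots,y_{r-1}$ become elements of $A$ such that
\begin{equation}\label{rel}
\partial_\nu f_r+\sum_{j<r}y_j\partial_\nu f_j=0,\qquad 0\le\nu\le n.
\end{equation}

For integers $k,j$, let $V_{k,j}\subset A$ be spanned by the
$y^\beta\phi$, where $y^\beta$ is a monomial in $y_1,\ldots,y_{r-1}$ with
$|\beta|\le j$, and $\phi$ is a form of degree $k+\delta|\beta|$.
Proposition \ref{prop} says that $V_{\sigma-1,q}\neq A$. There are two
cases.

\smallskip
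{\it First case: $V_{\sigma-1,q+1}=V_{\sigma-1,q}$.} This always holds if
$r=1$. The subspace $V_{\sigma-1,q}$ is then stable under multiplication
by the $y_j\phi$ with $\deg\phi=\delta$. These operators commute, so they
have a common eigenvector $\lambda$ in the dual of $A/V_{\sigma-1,q}$.
Let $\bar A$ be the quotient of $A$ by the largest ideal on which
$\lambda$ vanishes. All the $y_j\phi$ are constants in $\bar A$. Since
$\lambda\ne0$, the forms of degree $\sigma-1$ do not span $\bar A$. In
particular $\bar A\neq\C$.

Taking $\phi=x_0^\delta$ shows that $y_j$ is a constant $c_j$ in $\bar A$.
If $\delta>0$, then $c_j=0$, for otherwise all the $x_\nu$ would be
constants in $\bar A$. Whether or not $\delta=0$, the polynomial
$f=f_r+\sum_{j<r} c_jf_j$ is thus a form of degree $d$. By \eqref{rel},
its partial derivatives vanish in $\bar A$.

Filter $\bar A$ by the images of the spaces of forms of given degree. The
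graded algebra $G$ is a quotient of $\C[x_1,\ldots,x_n]$, has dimension
at most $\tau$, and $G_\sigma\neq 0$. The common zeros of
$f_1,\ldots,f_{r-1}$ and of the $\partial_\nu f$ are singular points of
$X$, so none lies on $x_0=0$. Hence, modulo $x_0$, the forms
$f_1,\ldots,f_{r-1}$ and $N$ general combinations of the $\partial_\nu f$
are a regular sequence of relations of $G$.

By \eqref{div}, we have $\tau\ge\prod(\alpha_\nu+1)$ for integers
$\alpha_\nu\ge0$ with sum $\sigma$, of which $r-1$ are at most $b$ and the
others are at most $e-1$. For the former, \eqref{conc} gives
$$\alpha_\nu+1\ge d_1^{\,\alpha_\nu/b}
=d_1\cdot d_1^{-(b-\alpha_\nu)/b}\ge d_1\, e^{(\alpha_\nu-b)/(e-1)}.$$
For the latter it gives $\alpha_\nu+1\ge e^{\alpha_\nu/(e-1)}$. Taking the
product and using \eqref{sig}, we get \eqref{goal}.

\smallskip
{\it Second case: $V_{\sigma-1,q+1}\neq V_{\sigma-1,q}$.} Here $r\ge2$.
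Set
$$B_{k,j}=V_{k-\delta j,j}/V_{k-\delta j,j-1},\qquad k,j\ge0.$$
This space is spanned by the $y^\beta\phi$ with $|\beta|=j$ and
$\deg\phi=k$. So $B=\bigoplus B_{k,j}$ is a bigraded quotient of
$\C[x_0,\ldots,x_n,y_1,\ldots,y_{r-1}]$. By assumption
$$B_{l,q+1}\neq 0,\qquad l=\sigma-1+\delta(q+1)=(q+r)b-p-1.$$

By \eqref{rel}, the $\sum_{j<r}y_j\partial_\nu f_j$ are relations of $B$
of bidegree $(b,1)$. Their zero set in $\P^n\times\P^{r-2}$ projects to a
closed subset of $\P^n$ which misses $X$, because
$df_1,\ldots,df_{r-1}$ are independent along $X$. This subset has
dimension $<r$, so the zero set has dimension $<2r$. The forms of degree
$b+1$ in the ideal of $X$ are relations too, and have no common zero on
it. Thus $B$ satisfies the hypotheses of Lemma \ref{lem} with $w=2r$.

We have $B'_{l,l+s}\neq0$ for
$$s=b(q+1)-l=p+1-(r-1)b.$$
By \eqref{ew}, $p\ge n/d_1-r$. Since $n\ge d_1^{11r}$, it follows that
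$$p\ge s\ge n/d_1-rd_1\ge n/(2d_1).$$
Moreover $(b-1)\theta(b)\le l\le nb$. The lemma therefore yields a $k$
such that
\begin{equation}\label{low}
\dim B'_{k,k+j}\ge\frac{b^{\theta(b)-2r}}{4b\sqrt n}
\qquad\text{for all } 0\le j\le s.
\end{equation}

Suppose $\delta=0$. Then the $B_{k,j}$, for this $k$, are the successive
quotients of a filtration of a subspace of $A$. Hence
$\sum_j\dim B'_{k,j}\le b^{r-1}\tau$. Summing \eqref{low} over $j$ gives
$$\tau\ge \frac{s}{4b^{3r}\sqrt n}\,e^{\theta(e)}.$$

Suppose $\delta>0$. Each $B_{k,j}$ has dimension at most $\tau$, so
$\dim B'_{k,k}\le b^{r-1}\tau$, and
$\tau\ge b^{\theta(b)}/(4b^{3r}\sqrt n)$. Since $N\ge 2p$ and
$u^{u/(u-1)}$ increases with $u$, we have
$$b^{\theta(b)}\ge(b/e)^p\,e^{\theta(e)}\ge(1+1/d_1)^p\,e^{\theta(e)}
\ge\frac{s}{d_1}\,e^{\theta(e)}.$$

For either value of $\delta$ we conclude that
$$\tau\ge\frac{\sqrt n}{8d_1^{\,3r+2}}\,e^{\theta(e)}.$$
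As $\sqrt n\ge d_1^{\,4r+3}\ge 8d_1^{\,4r+1}$, this implies \eqref{goal}.
\end{proof}

\begin{rmk}\label{rmk}
We construct the examples announced in Theorem \ref{mainthm}. They exist
for all $N\ge2$. Put $u=N-t$ and $c=N-2u$. Then $c\ge0$ and $c\ne1$, and
for $i=1$ the right hand side of \eqref{main} is $u+\lceil c/d\rceil$.

We begin with $r=1$ and $i=1$. On $\P^N$, with coordinates $x_0$, $x_j$,
$v_j$ for $1\le j\le u$, and $z_1,\ldots,z_c$, define $X_0$ by
$$\sum_{j=1}^u\epsilon_jx_jg_j+\sum_{k=1}^cz_k^d=0,\qquad
g_j=x_j^{d-1}+v_j^{d-1}-x_0^{d-1},$$
with general constants $\epsilon_j$. The section $x_0=0$ is smooth. For
$x_0=1$, the function $x_jg_j$ has $d-1$ non-degenerate critical points
with value $0$, namely those with $x_j=0$, and its other critical values
are non-zero. So $X_0$ has $(d-1)^u$ singular points, each of Tjurina
number $(d-1)^c$. Thus $\tau=(d-1)^t$.

Let $W\subset X_0$ be given by $x_1=\ldots=x_u=0$. The group
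$\Gamma=\mu_{d-1}^u$ acts by scaling the $v_j$. The quotient
$X_0/\Gamma$ is defined by the same equation in a weighted projective
space, in which the $g_j$ replace the $v_j$ as coordinates. If $u>0$, the
open set $O=(X_0\setminus W)/\Gamma$ is an $\A^{N-u}$-bundle over
$\P^{u-1}$, by the map $(x_1:\ldots:x_u)$. Hence
$H_c^{N+1}(O)\simeq H^{1-c}(\P^{u-1})=0$. On $W$ the action of $\Gamma$
extends to a torus, so it is trivial on cohomology. It follows that
$H^N(X_0)\to H^N(W)$ is onto. This also holds for $u=0$, where $W=X_0$.

If $c\ge2$, then $W$ is a cone with vertex $\P^u$ over the Fermat
hypersurface $W_0\subset\P^{c-1}$. So $H^N(W)=H^{c-2}(W_0)(-u-1)$. The
primitive part of $H^{c-2}(W_0)$ has Hodge type $\lceil c/d\rceil-1$
(\cite{DeSGA}). Hence $HT(E^1(X_0))\le u+\lceil c/d\rceil$.

If $c=0$, then $W=\P^u$ and $N=2u$. Both $H^N_c(O)$ and $H^N(W)$ have
dimension $1$, and $H^{N-1}(W)=0$. So $\dim H^N(X_0)\ge 2$ and
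$E^1(X_0)\ne0$. Its Hodge type is at most $N/2=u$.

For $r\ge2$, add $r-1$ new variables $w_j$ and the equations
$w_j^{d_j}=\psi_j$, where the $\psi_j$ are general forms of degree $d_j$
on $\P^N$. This gives a complete intersection $X_1$ of the required
multi-degree. It is a Galois cover of $X_0$, \'etale over the singular
points and smooth elsewhere. So $\tau=d_1\cdots d_{r-1}(d-1)^t$, and
$E^1(X_0)$ injects into $E^1(X_1)$.

Finally, for $i\ge2$ take for $X$ the cone over $X_1$ with vertex
$\P^{i-2}$. Then $Y\simeq X_1$ and $E^i(X)=E^1(X_1)(1-i)$. In all cases
the Hodge type is at most the right hand side of \eqref{main}. This
completes the proof of Theorem \ref{mainthm}.
\end{rmk}

For equations of equal degree, the hypotheses on the dimension and on the
type of the singularities can be removed at a small cost. We state the
result for $i=1$; it extends to $E^i$ by \eqref{gysin}.

\begin{thm}\label{thmgen}
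Let $X\subset\P^n$ be a complete intersection of $r$ hypersurfaces of
degree $d\ge3$, of dimension $N-1\ge1$, whose singular scheme has finite
length $\tau$. Put $C=1$ if $X$ has only hypersurface singularities, and
$C=(d-1)\binom{n+r}{r}$ otherwise. If $C\tau\le(d-1)^t$, then
$p=HT(H_c^{n+2-r}(\P^n\setminus X))$ satisfies
\begin{equation}\label{gen}
(d-1)p+\max\{p,r\}\ge N+(N-t)(d-2).
\end{equation}
\end{thm}

\begin{proof}
We may assume that $p$ is finite, and use the notation introduced before
Proposition \ref{prop}. Put $e=d-1$, so that $\sigma=e(q+r)-p$. Let
$U_{k,j}\subset M_j$ be the image of the forms of bidegree $(k,j)$ in
$(x,y)$. This time we take
$$B_{k,j}=U_{k,j}/U_{k-1,j}.$$
Then $B$ is a bigraded quotient of
$\C[x_1,\ldots,x_n,y_1,\ldots,y_r]$. By Proposition \ref{prop},
$U_{\sigma-1,q}\neq M_q$, and so $B_{\sigma,q}\neq0$.

Let $\bar f_j$ be the restriction of $f_j$ to $x_0=0$. The $\bar f_j$ and
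the $\sum_j y_j\partial_\nu\bar f_j$ are relations of $B$, of bidegrees
$(e+1,0)$ and $(e,1)$. Let $Z\subset\P^{n-1}\times\P^{r-1}$ be the zero
set of the latter. Its image $Z'$ in $\P^{n-1}$ is closed and misses the
smooth variety $X\cap\{x_0=0\}$. Hence
$\bar f=(\bar f_1:\ldots:\bar f_r)$ is a finite morphism on $Z'$. On the
part of $Z'$ where the Jacobian matrix has rank $r-k$, the differential
of $\bar f$ has rank $r-k-1$. By generic smoothness this part has
dimension at most $r-k-1$. The fibres of $Z$ over it have dimension
$k-1$. So $\dim Z<r-1$, and Lemma \ref{lem} applies with $b=e$ and
$w=r-1$.

Multiplying $B_{\sigma,q}$ by $(\eta_1\cdots\eta_r)^{e-1}$ shows that
$B'$ is non-zero in bidegree $(\sigma,eq+r(e-1))$. Thus $B'_{l,l}\neq 0$
for
$$l=\min\{\sigma,eq+r(e-1)\}=e(q+r)-\max\{p,r\}.$$
The lemma, with $s=0$, gives
\begin{equation}\label{diag}
\sum_{k=0}^l\dim B'_{k,k}\ge e^{(l-r+1)/(e-1)}.
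\end{equation}

We claim that the left hand side is at most $e^{r-1}C\tau$. Let
$M'=M\otimes_{\C[y]}\C[\eta]$, graded by the degree in $\eta$. Let
$U'_{k,j}\subset M'_j$ be the image of the forms of bidegree $(k,j)$ in
$(x,\eta)$. Then $B'_{k,j}=U'_{k,j}/U'_{k-1,j}$. Since
$\dim M_j\le\binom{j+r-1}{r-1}\tau$ and $l\le en$, the sum is at most
$$\sum_{k\le l}\dim M'_k\le e^r\sum_{j\le n}\dim M_j
\le e^r\binom{n+r}{r}\tau.$$
If the singularities are hypersurface singularities, we may assume as
before that $M=A[y_r]$. Then $\eta_r$ is not a zero divisor in $M'$, so
$\dim U'_{k-1,k}\ge\dim U'_{k-1,k-1}$. The sum in \eqref{diag} is then at
most $\dim U'_{l,l}\le\dim M'_l= e^{r-1}\tau$. This proves the claim.

It follows that $t(e-1)\ge l-(r-1)e=e(N-p)-\max\{p,r\}$, which is
\eqref{gen}.
\end{proof}

\begin{rmk}\label{rmklast}
If $C=1$ and $p\ge r$, then \eqref{gen} is the bound \eqref{main}, with
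the factor $d^{r-1}$ omitted from the hypothesis on $\tau$. On the
examples of Remark \ref{rmk} it misses the true Hodge type by at most
$r-1$. For arbitrary isolated singularities the additional loss is
$O(r\log n)$.

The factor $d^{r-1}$ cannot be restored in small dimension. A general
complete intersection threefold of $r$ hypersurfaces of degree $d$
containing a plane has $E^1\neq0$ and $\binom{r+1}{2}(d-1)^2$ nodes
(\cite{CR}). This is less than $d^{r-1}(d-1)^2$ when $r\ge2$ and
$d\ge4$.

Finally, let $X$ have isolated singularities and any multi-degree with
$r\ge2$ and $d_r\ge2$. Put $c=\sum(d_j-1)$. By Proposition \ref{prop},
the forms of degree $\sigma-1$ do not span $A$. The scheme $\Sigma$ is
cut out by forms of degree $c$. So \eqref{div} and \eqref{conc}, applied
to the graded algebra of $A$, give $\tau\ge c^{\sigma/(c-1)}$. In other
words, $\tau\le c^t$ implies
$$HT(E^1(X))\ge m-\frac{m-c+t(c-1)}{d_r}.$$
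This bound is not optimal. We do not know whether Theorem \ref{mainthm}
remains true without the condition $d_1=\ldots=d_{r-1}$.
\end{rmk}

\end{document}
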